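\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\gt}[1]{\mathfrak{#1}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\ii}{{\bf i}}
\newcommand{\lab}{\langle}
\newcommand{\rab}{\rangle}
\newcommand{\vac}{{\bf 1}}
\newcommand{\vn}{V^{\natural}}
\newcommand{\vb}{V\!B^{\natural}}
\newcommand{\vo}{V\!O^{\natural}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\PSL}{\operatorname{\textsl{PSL}}}
\newcommand{\PSU}{\operatorname{\textsl{PSU}}}
\newcommand{\so}{\gt{so}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{sthm}{Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Supersymmetry for the shorter Moonshine module}
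\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the shorter Moonshine module, the self-dual super vertex
operator algebra of rank $47/2$ on which the Baby Monster acts, admits
an $N=1$ structure. This answers a question of H\"ohn and M\"oller for
that algebra. The superconformal vector is explicit, and is read off
from a partition of the $31$ points of a binary projective space. The
same method applies to the shorter Leech lattice and to $A_{15}^+$. We
also exhibit two inequivalent $N=1$ structures on the self-dual algebra
of type $E_7\oplus E_7$, one of them invariant under $\PSU_3(8)$. This
disproves a uniqueness conjecture of Johnson-Freyd.
\end{abstract}

\maketitle

\section{Introduction}

The Moonshine vertex operator algebra (VOA) $\vn$ of \cite{FLM} has two
close relatives among super vertex operator algebras (SVOAs). One is the
odd Moonshine module $\vo$, of rank $24$ \cite{DGH,Hua}. The other is
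H\"ohn's shorter Moonshine module $\vb$, of rank $47/2$, whose
automorphism group is the direct product of the Baby Monster with a
group of order two \cite{HohnPhD,HohnSym}. Both have the following
properties.
\begin{itemize}
\item self-dual
\item no non-zero vectors of degree $1/2$
\item no non-zero vectors of degree $1$
\end{itemize}
Under the usual regularity assumptions these properties cannot be
realized in any positive rank below $47/2$ (see \cite{HohnPhD,HohMol}).

Dixon, Ginsparg and Harvey \cite{DGH} discovered that $\vo$ is
supersymmetric, that is, it admits an $N=1$ structure. H\"ohn and
M\"oller \cite{HohMol}, having classified the self-dual SVOAs of rank at
most $24$ (up to possible fake copies of $\vb$), record as an open
question which of the others admit superconformal structures. Our first
aim is to answer this for $\vb$.

Our second aim concerns uniqueness. Duncan \cite{Dun} showed that the
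self-dual SVOA of rank $12$ with no vectors of degree $1/2$ has a unique
$N=1$ structure up to equivalence, with Conway's largest sporadic group
as its group of symmetries. The next self-dual SVOA with no such vectors
has rank $14$ and belongs to the lattice $(E_7\oplus E_7)^+$.
Johnson-Freyd \cite{JF} constructed an $N=1$ structure on it, and
conjectured that this structure is unique too.

We establish three theorems.

\begin{sthm}[\ref{ThmVB}]
The shorter Moonshine module $\vb$ admits an $N=1$ structure.
\end{sthm}

\begin{sthm}[\ref{ThmLatt}]
The SVOAs of the lattice $A_{15}^+$ and of the shorter Leech lattice
$O_{23}$ admit $N=1$ structures.
\end{sthm}

\begin{sthm}[\ref{ThmNonUniq}]
The SVOA of the lattice $(E_7\oplus E_7)^+$ admits two inequivalent real
$N=1$ structures. For one of them, the stabilizer in the group of inner
automorphisms is almost simple with socle $\PSU_3(8)$.
\end{sthm}

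By the first theorem, $47/2$ is the least rank of an $N=1$ SVOA with the
three properties listed above. The least rank previously known was $24$.

Earlier work on H\"ohn and M\"oller's question has been concentrated in
ranks divisible by four. Gaiotto and Johnson-Freyd \cite{GJF} attach an
$N=1$ SVOA to every self-dual ternary code and recover $\vo$ as an
orbifold. Moore and Singh \cite{MooSin} give explicit superconformal
vectors in $\vo$, and H\"ohn and Mason \cite{HohMas} treat most odd
unimodular lattices of rank $24$. Johnson-Freyd \cite{JF} classifies the
$N=1$ SVOAs without vectors of degree $1/2$ whose even part is a simply
connected WZW algebra, leaving aside three cases of type $E$. None of
these results applies to $\vb$, which has half-integral rank and no
currents. Nor does symmetry single out a candidate there. The Baby
Monster is irreducible on the $4371$ dimensional space $(\vb)_{3/2}$,
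and a superconformal vector is a solution of $96255$ homogeneous
quadratic equations on that space.

\medskip

We use two ideas from \cite{Dun}. The first is to pass to Clifford
module SVOAs, and to let a binary code select a vector for which the
superconformal identities can be seen directly. In \cite{Dun} the code
is the Golay code, and the vector is a spinor. Here the code is the
simplex code of length $31$, whose coordinates are the non-zero vectors
of $\FF_2^5$. We find inside $\vb$ the degree zero part, for an
$\FF_2^5$-grading, of the tensor product of the $E_8$ lattice VOA with
$31$ fermions. We then partition the fermions as $8+3+20$. Eight of them
are paired with currents of $E_8$, and the rest carry the Lie algebra
$\so_3\oplus\so_5\oplus\so_5$.

The second idea is to obtain a superconformal vector as the fixed vector
of a large finite group, and to control its stabilizer by showing that
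this stabilizer is finite and that the group has few finite overgroups.
We apply this to the subgroup $\PSU_3(8)$ of $E_7(\CC)$ found by Griess
and Ryba \cite{GR94}.

The superconformal vector attached to a semisimple Lie algebra is due to
Kac and Todorov \cite{KT} and to Goddard and Olive \cite{GO}. The device
of transporting it through an orbifold by an elementary abelian
$2$-group is not new either. Johnson-Freyd obtains the rank $14$ SVOA
from $28$ fermions and a group of order eight \cite[\S6]{JF}, and our
\S\ref{sec:G2} is a lattice version of that construction; see also
\cite{HPPV} for rank $12$. What we add for $\vb$ is the combination with
the currents of $E_8$, and the partition which makes it work.

\medskip

Background is collected in \S\ref{sec:SVOA}, and the gradings and
lattices that we need are described in \S\ref{sec:grad}. The three
theorems are proved in \S\ref{sec:VB}, \S\ref{sec:Latt} and
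\S\ref{sec:Uniq}. Only the last depends on the classification of finite
simple groups, through \cite{GR02}.

We do not classify the $N=1$ structures on $\vb$, and the question of
\cite{HohMol} remains open for many other SVOAs. The conjecture in
\cite{JF} also asserts that the SVOAs with even parts $E_{7,2}$ and
$E_{8,2}$ have no $N=1$ structure, and we do not decide this.

\subsection{Notation}

All SVOAs are defined over $\CC$, their tensor products are graded
tensor products, and $\ii=\sqrt{-1}$. We write
$Y(u,z)=\sum u_{(n)}z^{-n-1}$. The \emph{rank} of an SVOA $V$ is its
central charge, $V_n$ is its subspace of $L(0)$-degree $n$, and
$V_{\bar 0}$ is its even part. A subalgebra is \emph{full} if it has the
same conformal vector as $V$.

We also use gradings by elementary abelian $2$-groups. To avoid
confusion with the $L(0)$-grading, we refer to the degree for such a
grading as the \emph{colour}. Lattices are positive definite and
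integral, the norm of $v$ is $\lab v,v\rab$, and a root is a vector of
norm $2$.

\section{SVOA structure}\label{sec:SVOA}

\subsection{$N=1$ SVOAs}

Let $V$ be an SVOA of rank $c$ with conformal vector $\omega$. A vector
$\tau\in V_{3/2}$ is \emph{superconformal} if
\begin{equation}\label{eq:sc}
 \tau_{(2)}\tau=\tfrac23c\vac,\qquad \tau_{(1)}\tau=0,\qquad
 \tau_{(0)}\tau=2\omega .
\end{equation}
The operators $G(r)=\tau_{(r+1/2)}$ and $L(n)$ then represent the
Neveu--Schwarz superalgebra \cite[\S2.5]{Dun}. An \emph{$N=1$ structure}
is a choice of such a vector. Two are \emph{equivalent} if they lie in
the same orbit of $\Aut(V)$.

A superconformal vector for a full subalgebra of $V$ is superconformal
for $V$. In a tensor product, the sum of superconformal vectors for the
factors is superconformal.

In \cite{JF} the SVOA is taken to be unitary, and $\tau$ is required to
be \emph{real}, meaning that $G(r)^{\dagger}=G(-r)$. We check this by
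the following criterion.

\begin{lem}\label{lem:real}
Let $V$ be a unitary SVOA of positive rank, with antilinear PCT
automorphism $\phi$. If $\tau$ is superconformal and
$\phi(\tau)\in\CC\tau$, then $\tau$ is real.
\end{lem}
\begin{proof}
Since $\tau$ is primary, invariance of the inner product gives
$G(r)^{\dagger}=\epsilon G(-r)$ for a constant $\epsilon$. Taking
adjoints twice shows that $|\epsilon|=1$. The squared length of
$\tau=G(-\tfrac32)\vac$ is $\tfrac23c\epsilon$, so $\epsilon=1$.
\end{proof}

\subsection{Clifford module SVOAs}

Let $\gt u$ be a finite dimensional complex space with a non-degenerate
symmetric bilinear form. The Clifford module SVOA $A(\gt u)$ has rank
$\tfrac12\dim\gt u$ and is generated by $A(\gt u)_{1/2}=\gt u$. Our
normalization is $\psi_{(0)}\psi'=\lab\psi,\psi'\rab\vac$, and we
abbreviate $\psi_{(-1)}\psi'_{(-1)}\psi''$ to $\psi\psi'\psi''$. An
orthogonal decomposition of $\gt u$ gives a tensor decomposition of
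$A(\gt u)$. We write $F$ for $A(\gt u)$ when $\dim\gt u=1$.

We need two standard sources of superconformal vectors.

\begin{prop}[\cite{GO,KT}]\label{prop:KT}
\leavevmode
\begin{enumerate}
\item Let $\gt g$ be a compact semisimple real Lie algebra. Let
$\{x_a\}$ be a basis that is orthonormal for the negative of the Killing
form, with $[x_a,x_b]=\sum_c f_{abc}x_c$. If $\{\psi_a\}$ is an
orthonormal basis of $\gt u$ with the same index set, then
\[
 \tau_{\gt g}=\frac{\ii\sqrt2}{6}\sum_{a,b,c}f_{abc}\,\psi_a\psi_b\psi_c
\]
is superconformal for $A(\gt u)$.
\item Let $M$ be the rank one Heisenberg VOA generated by $X$, with
$X_{(1)}X=\vac$ and conformal vector $\tfrac12X_{(-1)}X$. If $\psi$ is a
unit vector, then $X\otimes\psi$ is superconformal for
$M\otimes A(\CC\psi)$.
\end{enumerate}
\end{prop}

\subsection{Lattice SVOAs}\label{sec:lattSVOA}

We follow \cite{FLM} and \cite[\S2.7]{Dun}. The SVOA $V_L$ of a lattice
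$L$ is built from a central extension $\hat L$ of $L$ by $\{\pm1\}$,
which is determined up to equivalence by its commutator map. For
$v\in L$ we write $e^v$ for either of the two vectors of $V_L$ given by
lifts of $v$. The symmetry $-1$ of $L$ has a standard lift to an
involution $\theta$ of $V_L$, given on $\hat L$ by
$a\mapsto(-1)^{n(n+1)/2}a^{-1}$, where $n$ is the norm of the image of
$a$ in $L$. The subalgebra fixed by $\theta$ is denoted $V_L^+$.

If $N$ has finite index in $L$, then $\hat L$ restricts to $\hat N$.
Hence $V_N$ is a full subalgebra of $V_L$, and both $\theta$ and the
standard unitary structure of $V_L$ restrict to those of $V_N$. In
particular, if $N$ has finite index in two lattices, we may regard $V_N$
as a subalgebra of either lattice SVOA, and likewise for $V_N^+$.

A homomorphism $\pi:L\to\FF_2^r$ defines an $\FF_2^r$-grading of $V_L$
in which $e^v$ has colour $\pi(v)$. The subalgebra of colour zero is
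$V_{\ker\pi}$. Since $\theta$ preserves colours, its eigenspaces refine
this to a grading by $\FF_2^r\times\FF_2$, for which the subalgebra of
colour zero is $V_{\ker\pi}^+$.

Finally, the boson-fermion correspondence identifies $V_{\ZZ^n}$ with
$A(\gt u)$, where $\gt u$ is spanned by the $e^{v}$ with $v$ of norm
one.

\subsection{The shorter Moonshine module}

Write $L(h)$, for $h\in\{0,\frac12,\frac1{16}\}$, for the irreducible
modules over the simple Virasoro VOA $L(0)$ of rank $1/2$. (This use of
the symbol is confined to the present subsection.) We have
$F=L(0)\oplus L(\frac12)$. If $e\in\vn_2$ is the conformal vector of a
copy of $L(0)$, then
\begin{equation}\label{eq:dec}
 \vn=L(0)\otimes\vb_{(0)}\;\oplus\;L(\tfrac12)\otimes\vb_{(1)}
 \;\oplus\;L(\tfrac1{16})\otimes\vb_{(2)},
\end{equation}
and by definition $\vb=\vb_{(0)}\oplus\vb_{(1)}$. We use the following
facts.
\begin{enumerate}
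\item[(M1)] If $\Lambda$ is the Leech lattice, then $V_\Lambda^+$ is a
full subalgebra of $\vn$ \cite{FLM}.
\item[(M2)] The Monster is transitive on the vectors $e$ as above
\cite[Lemma 3]{HohnSym}. So any one of them may be used to define $\vb$.
\item[(M3)] The SVOA structure on $\vb$ is the one obtained from $\vn$
by factoring off the vertex operators of $F$. That is, the first two
summands of \eqref{eq:dec} form the VOA $(F\otimes\vb)_{\bar0}$
(\cite[Thm.~3.1.3]{HohnPhD}, see also \cite{Yam}).
\end{enumerate}

\begin{lem}\label{lem:transfer}
Let $W$ be an SVOA such that $(F\otimes W)_{\bar0}$ is a full subalgebra
of $\vn$. If $W$ has a superconformal vector, then so does $\vb$.
\end{lem}
\begin{proof}
By (M2) we may take $e$ to be the conformal vector of $F$. The module
$L(\frac1{16})$ does not occur in $F\otimes W$, so (M3) gives an
embedding $j:(F\otimes W)_{\bar0}\to(F\otimes\vb)_{\bar0}$ which is the
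identity on $F_{\bar0}$. On the commutants of $e$ it restricts to an
embedding $W_{\bar0}\to\vb_{(0)}$ preserving conformal vectors.

Let $\tau$ be superconformal for $W$, and let $\psi\in F_{1/2}$ be a
unit vector. The vector $j(\psi\otimes\tau)$ has degree $2$ and
$e_{(1)}$-eigenvalue $1/2$. It is therefore $\psi\otimes\tau'$ for some
$\tau'\in(\vb)_{3/2}$. Applying $j$ to
$Y(\psi\otimes\tau,z)(\psi\otimes\tau)$ gives
\[
 Y(\psi,z)\psi\otimes j\big(Y(\tau,z)\tau\big)
 =Y(\psi,z)\psi\otimes Y(\tau',z)\tau'.
\]
The component of $Y(\psi,z)\psi$ in $F_0$ is $z^{-1}\vac$. Hence
$j(Y(\tau,z)\tau)=Y(\tau',z)\tau'$, and $\tau'$ satisfies \eqref{eq:sc}.
\end{proof}

\section{Gradings and lattices}\label{sec:grad}

\subsection{Graded Lie algebras}\label{sec:gradLie}

Let $\Gamma$ be an elementary abelian $2$-group. We use three kinds of
$\Gamma$-graded compact semisimple Lie algebra.

For $n\ge3$ and $\gamma_1,\dots,\gamma_n\in\Gamma$, we write
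$\so(\gamma_1,\dots,\gamma_n)$ for $\so_n$, graded so that the
elementary skew-symmetric matrix $E_{kl}$ has colour
$\gamma_k+\gamma_l$. This is a grading because $[E_{kl},E_{lm}]=E_{km}$
for distinct $k,l,m$, while matrices with disjoint indices commute.

If $\gt g$ is $\Gamma$-graded and $s\in\Gamma$, we write $\gt g[s]$ for
$\gt g\otimes\RR[t]/(t^2-1)$, where $t$ has colour $s$. As a Lie algebra
this is $\gt g\oplus\gt g$.

The compact Lie algebra $\gt g_2$ has an $\FF_2^3$-grading in which
colour zero does not occur and each other colour occurs twice. To see
this, consider the group of order eight of diagonal automorphisms of the
octonions. Each of its involutions has trace $-1$ on the imaginary
octonions $\RR^7$. Since $\wedge^2\RR^7=\RR^7\oplus\gt g_2$, it has
trace $-2$ on $\gt g_2$, and this gives the stated multiplicities.

The next proposition reduces the search for a superconformal vector to a
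count of colours. The case $H=\CC$, $k=0$ is allowed.

\begin{prop}\label{prop:colour}
Let $H$ be a $\Gamma$-graded VOA, and let $A(\gt u)$ be a
$\Gamma$-graded Clifford module SVOA. Suppose given the following.
\begin{enumerate}
\item Vectors $X_1,\dots,X_k\in H_1$ of colours $d_1,\dots,d_k$, such
that $(X_i)_{(0)}X_j=0$ and $(X_i)_{(1)}X_j=\delta_{ij}\vac$, and such
that $\frac12\sum_i(X_i)_{(-1)}X_i$ is the conformal vector of $H$.
\item A $\Gamma$-graded compact semisimple Lie algebra $\gt g$ with
\[
 \dim\gt u_\gamma=\dim\gt g_\gamma+\#\{i\mid d_i=\gamma\}
 \quad\text{for all }\gamma\in\Gamma.
\]
\end{enumerate}
Then $H\otimes A(\gt u)$ has a superconformal vector of colour zero.
\end{prop}
\begin{proof}
Since $\Gamma$ has exponent two, components of different colours are
orthogonal, both in $\gt u$ and in $\gt g$. Choose a homogeneous
orthonormal basis $\{x_a\}$ of $\gt g$. By (2) there is a homogeneous
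orthonormal basis $\{\psi'_i\}\cup\{\psi_a\}$ of $\gt u$ in which
$\psi_i'$ has colour $d_i$ and $\psi_a$ has the colour of $x_a$. Set
\[
 \tau=\sum_iX_i\otimes\psi_i'+\tau_{\gt g}.
\]
By (1), the $X_i$ generate a full subalgebra of $H$ which is a tensor
product of rank one Heisenberg VOAs. So $\tau$ is superconformal by
Proposition~\ref{prop:KT}. Each $X_i\otimes\psi'_i$ has colour zero. So
does $\tau_{\gt g}$, since $f_{abc}$ vanishes unless the colours of
$x_a$, $x_b$ and $x_c$ sum to zero.
\end{proof}

\subsection{Neighbours}\label{sec:nbr}

We use Kneser's construction of neighbours in the following form. For
vectors $u_1,\dots,u_r$ and $a\in\{0,1\}^r$ we put $u_a=\sum a_iu_i$.

\begin{lem}\label{lem:nbr}
Let $P$ be a unimodular lattice. Let $u_1,\dots,u_r\in P$ be linearly
independent modulo $2P$, with $\lab u_i,u_j\rab\in4\ZZ$ for all $i,j$.
Define $\pi:P\to\FF_2^r$ by $\pi(v)=(\lab v,u_i\rab\bmod 2)_i$, and set
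\[
 N=\ker\pi,\qquad L=N+\sum_i\tfrac12\ZZ u_i .
\]
Then $L$ is unimodular, and each vector of $L\setminus N$ lies in
$\frac12u_a+P$ for some $a\ne0$. If $P$ is even and the $u_i$ have norms
in $8\ZZ$, then $L$ is even.
\end{lem}
\begin{proof}
The hypotheses make $L$ integral, and even in the last case. Since $P$
is unimodular, $\pi$ is onto, so $[P:N]=2^r$. The $u_i$ lie in $N$, and
the $\frac12u_a$ are distinct modulo $P$. So the $\frac12u_a$ represent
the cosets of $N$ in $L$, and $[L:N]=2^r$ as well.
\end{proof}

Our vectors $u_i$ will come from simplex codes. Let $r\in\{3,4\}$ and
$n=16-2^{4-r}$. Label the standard basis vectors of $\ZZ^n$ by the
non-zero elements of $\FF_2^r$, using each label $2^{4-r}$ times. Let
$w_i$ be the sum of those basis vectors whose labels have $i$-th
coordinate $1$. Then
\begin{equation}\label{eq:w}
 \lab w_i,w_i\rab=8,\qquad \lab w_i,w_j\rab=4\quad(i\ne j),
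\end{equation}
and $w_a$ has exactly eight odd coordinates for each $a\neq0$. The
homomorphism defined by the $w_i$ sends each basis vector to its label.

\subsection{The $E_8$ lattice}

\begin{lem}\label{lem:E8}
There are vectors $\mu_1,\dots,\mu_4\in E_8$, independent modulo $2E_8$,
with the following properties. Here $\pi:E_8\to\FF_2^4$ is given by
$\pi(v)=(\lab v,\mu_i\rab\bmod2)_i$.
\begin{enumerate}
\item $\lab\mu_i,\mu_i\rab\in8\ZZ$ and $\lab\mu_i,\mu_j\rab\in4\ZZ$ for
all $i,j$.
\item No root lies in $\ker\pi$. For $a\ne0$, each vector of
$\frac12\mu_a+E_8$ has norm at least $1$.
\item There are mutually orthogonal roots $\beta_b$, for $b\in\FF_2^3$,
with $\pi(\beta_b)=(b,1)$.
\end{enumerate}
\end{lem}
\begin{proof}
The form $q(v)=\frac12\lab v,v\rab\bmod2$ on $E_8/2E_8$ is
non-degenerate of Witt index $4$. Choose eight mutually orthogonal roots
and let $R$ be the span of their images. These images are distinct. The
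bilinear form vanishes on $R$, so $\dim R\le4$ and $q$ is linear on $R$.
As $q=1$ on the eight images, we have $\dim R=4$, and the images make up
the complement of the hyperplane $R_0=\ker(q|_R)$.

Choose a maximal totally singular subspace containing $R_0$, and let $M$
be a totally singular complement to it. Then $M\cap R=0$. Since
$R=R^\perp$, the pairing between $M$ and $R$ is perfect. Take a basis of
$M$ whose last member pairs with $R$ as $q|_R$ does, and lift it to
$\mu_1,\dots,\mu_4\in E_8$. This gives (3).

Since $M=M^\perp$, the kernel of $\pi$ is the preimage of $M$. All
vectors in this preimage have norm in $4\ZZ$. This gives (2), because
$\mu_a+2E_8$ lies in the preimage and does not contain $0$.

It remains to adjust the lifts. We already have
$\lab\mu_i,\mu_i\rab\in4\ZZ$ and $\lab\mu_i,\mu_j\rab\in2\ZZ$. Choose
$p_j\in E_8$ with $\lab\mu_i,p_j\rab\equiv\delta_{ij}\pmod2$. Adding
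$2p_i$ to $\mu_i$ changes its norm by $4$ modulo $8$. For $i\neq j$,
adding $2p_i$ to $\mu_j$ changes $\lab\mu_i,\mu_j\rab$ by $2$ modulo
$4$. Neither operation affects the other congruences in (1), so (1) can
be arranged.
\end{proof}

We fix these vectors from now on, and give $V_{E_8}$ the
$\FF_2^4\times\FF_2$-grading defined by $\pi$ and $\theta$.

\begin{lem}\label{lem:X}
For any function $\varepsilon:\FF_2^3\to\FF_2$ there are vectors
$X_b\in(V_{E_8})_1$ of colour $(b,1,\varepsilon(b))$, for
$b\in\FF_2^3$, which satisfy condition (1) of
Proposition~\ref{prop:colour} for $H=V_{E_8}$.
\end{lem}
\begin{proof}
The involution $\theta$ exchanges the lines spanned by $e^{\beta_b}$ and
$e^{-\beta_b}$. So it has both eigenvalues on the plane that they span.
The invariant form is non-degenerate on this plane and the eigenlines
are orthogonal, so neither eigenline is isotropic. Let $X_b$ be an
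eigenvector with eigenvalue $(-1)^{\varepsilon(b)}$, scaled so that
$(X_b)_{(1)}X_b=\vac$.

The subalgebras $V_{\ZZ\beta_b}$ commute, and their tensor product is
full in $V_{E_8}$. The group $\PSL_2(\CC)$ of automorphisms of
$V_{\ZZ\beta_b}$ is transitive on unit vectors of degree one, so it
carries $\beta_b(-1)\vac/\sqrt2$ to $X_b$. Hence
$\frac12(X_b)_{(-1)}X_b$ is the conformal vector of $V_{\ZZ\beta_b}$.
\end{proof}

\section{Structure of $\vb$}\label{sec:VB}

\subsection{A subalgebra of $\vn$}

Label the standard basis vectors $v_x$ of $\ZZ^{16}$ by all the elements
$x\in\FF_2^4$. We regard the vectors $w_i$ of \S\ref{sec:nbr}, for
$r=4$, as lying in the span of the $v_x$ with $x\ne0$. Set
$u_i=\mu_i+w_i$. These vectors define a homomorphism
\[
 \pi:E_8\oplus\ZZ^{16}\to\FF_2^4
\]
which extends the map of Lemma~\ref{lem:E8} and sends $v_x$ to $x$. Let
$K$ be its kernel, and let $K_0=K\cap(E_8\oplus D_{16})$ be the even
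sublattice of $K$.

\begin{prop}\label{prop:Leech}
The lattice $K_0$ has finite index in a copy of the Leech lattice.
\end{prop}
\begin{proof}
Let $P=E_8\oplus D_{16}^+$, an even unimodular lattice containing the
$u_i$. By \eqref{eq:w} and Lemma~\ref{lem:E8} we may apply
Lemma~\ref{lem:nbr}. We obtain an even unimodular lattice $L$ of rank
$24$ and a sublattice $N$ with $K_0\subset N\subset L$.

The roots of $P$ are the roots of $E_8$ and the vectors $\pm v_x\pm v_y$
with $x\ne y$. None of them lies in $N$. Now consider a vector of
$\frac12u_a+P$ with $a\ne0$. Its first component has norm at least $1$,
by Lemma~\ref{lem:E8}. Its second lies in $\frac12w_a+D_{16}^+$. The
coordinates of a vector of $D_{16}^+$ are all in $\ZZ$ or all in
$\ZZ+\frac12$, so this second component has exactly eight coordinates in
$\ZZ+\frac12$, and has norm at least $2$.

Thus $L$ has no roots. By Conway's characterization \cite[Ch.~12]{CS} it
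is the Leech lattice.
\end{proof}

Set $\Gamma=\FF_2^4\times\FF_2$, and give
$V_{E_8\oplus\ZZ^{16}}=V_{E_8}\otimes V_{\ZZ^{16}}$ the $\Gamma$-grading
defined by $\pi$ and $\theta$. The plane spanned by $e^{v_x}$ and
$e^{-v_x}$ is the sum of two lines, of colours $(x,0)$ and $(x,1)$. So
$V_{\ZZ^{16}}$ is the Clifford module SVOA of a space with an
orthonormal basis $\{\psi_\gamma\}_{\gamma\in\Gamma}$, where
$\psi_\gamma$ has colour $\gamma$. Let $\gt u$ be the span of the $31$
vectors $\psi_\gamma$ with $\gamma\ne0$, and define
\[
 W=\text{the subalgebra of colour zero in }V_{E_8}\otimes A(\gt u).
\]

\begin{prop}\label{prop:W}
The VOA $(F\otimes W)_{\bar0}$ is a full subalgebra of $\vn$.
\end{prop}
\begin{proof}
The subalgebra of colour zero in $V_{E_8\oplus\ZZ^{16}}$ is $V_K^+$.
Since $\psi_0$ has colour zero, it is also $A(\CC\psi_0)\otimes W$.
Taking even parts gives $(F\otimes W)_{\bar0}\cong V_{K_0}^+$. This is a
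full subalgebra of $V_\Lambda^+$ by Proposition~\ref{prop:Leech} and
\S\ref{sec:lattSVOA}, and hence of $\vn$ by (M1).
\end{proof}

\subsection{Construction}

We now partition the non-zero elements of $\Gamma=\FF_2^5$. Take
$\varepsilon(b)=b_1b_2$ in Lemma~\ref{lem:X}, so that $X_b$ has colour
\[
 d_b=(b_1,b_2,b_3,1,b_1b_2).
\]
Let $s=(0,0,1,0,0)$, and let $c_1,\dots,c_4$ be the four vectors $d_b$
with $b_3=0$:
\[
 (0,0,0,1,0),\quad(1,0,0,1,0),\quad(0,1,0,1,0),\quad(1,1,0,1,1).
\]
The vectors $c_1,\dots,c_4,s$ form a basis of $\Gamma$. It is for this
that we need $\varepsilon$ to be quadratic rather than affine.

Put $c_0=c_1+c_2+c_3+c_4$. The $15$ non-zero vectors in the span of
$c_1,\dots,c_4$ are the five $c_k$ and the ten $c_k+c_l$ with
$0\le k<l\le4$. Therefore $\Gamma\setminus\{0\}$ is the disjoint union
of the following three sets.
\begin{enumerate}
\item The $8$ vectors $c_k$ and $c_k+s$, for $1\le k\le4$. These are the
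colours $d_b$.
\item The $3$ vectors $s$, $c_0$ and $c_0+s$. These are the colours of
$\so(0,s,c_0)$.
\item The $20$ vectors $c_k+c_l$ and $c_k+c_l+s$, for $0\le k<l\le4$.
These are the colours of $\so(c_0,c_1,c_2,c_3,c_4)[s]$.
\end{enumerate}
In the two Lie algebras each listed colour occurs exactly once.

\begin{thm}\label{ThmVB}
The shorter Moonshine module $\vb$ admits an $N=1$ structure.
\end{thm}
\begin{proof}
The partition above shows that Proposition~\ref{prop:colour} applies to
$V_{E_8}\otimes A(\gt u)$, with the vectors $X_b$ and the Lie algebra
\[
 \gt g=\so(0,s,c_0)\oplus\so(c_0,c_1,c_2,c_3,c_4)[s]
 \cong\so_3\oplus\so_5\oplus\so_5 .
\]
So $W$ has a superconformal vector. By Proposition~\ref{prop:W} and
Lemma~\ref{lem:transfer}, so does $\vb$.
\end{proof}

\begin{rmk}
Write $\psi_{kl}^{\,p}$ for $\psi_\gamma$ with $\gamma=c_k+c_l+ps$ and
$p\in\FF_2$. The superconformal vector that we have found in $W$ is
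\[
 \tau=\sum_{b\in\FF_2^3}X_b\otimes\psi_{d_b}
 +\ii\,\psi_s\psi_{c_0}\psi_{c_0+s}
 +\frac{\ii}{\sqrt6}\sum_{k<l<m}\;\sum_{p,q\in\FF_2}
 \psi^{\,p}_{kl}\psi^{\,q}_{lm}\psi^{\,p+q}_{km}.
\]
The three terms contribute $8$, $1$ and $40/6$ to $\tau_{(2)}\tau$. The
total is $47/3$, as \eqref{eq:sc} requires.
\end{rmk}

It is the SVOA $F\otimes\vb$ which appears in the rank $24$ list of
\cite{HohMol}. For it the answer is different.

\begin{prop}
The SVOA $F\otimes\vb$ admits no $N=1$ structure.
\end{prop}
\begin{proof}
This SVOA has a non-zero vector $\psi$ of degree $1/2$, but none of
degree $1$. Given an $N=1$ structure we would have
$G(-\frac12)\psi=0$. Also $G(\frac12)\psi\in\CC\vac$ is annihilated by
$G(-\frac12)$. Then
$\psi=2L(0)\psi=\{G(\frac12),G(-\frac12)\}\psi=0$, a contradiction.
\end{proof}

An $N=2$ or $N=4$ structure requires non-zero vectors of degree one. So
the question of \cite{HohMol} is now answered in full for both $\vb$ and
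$F\otimes\vb$.

\section{Unimodular lattices}\label{sec:Latt}

In each of the ranks $14$ and $15$ there is a unique unimodular lattice
with no vectors of norm one, namely $(E_7\oplus E_7)^+$ and $A_{15}^+$.
The shorter Leech lattice $O_{23}$ is the unique unimodular lattice of
rank $23$ with minimal norm $3$. For these facts see
\cite[Ch.~16]{CS}.

\begin{lem}\label{lem:odd}
Apply Lemma~\ref{lem:nbr} with the vectors $w_i$ of \S\ref{sec:nbr} and
$\mu_i$ of Lemma~\ref{lem:E8}.
\begin{enumerate}
\item If $r=3$, $P=\ZZ^{14}$ and $u_i=w_i$, then
$L\cong(E_7\oplus E_7)^+$.
\item If $r=4$, $P=\ZZ^{15}$ and $u_i=w_i$, then $L\cong A_{15}^+$.
\item If $r=4$, $P=E_8\oplus\ZZ^{15}$ and $u_i=\mu_i+w_i$, then
$L\cong O_{23}$.
\end{enumerate}
\end{lem}
\begin{proof}
In (1) and (2) the labels are non-zero, so $N$ has no vectors of norm
one. The vectors of $\frac12w_a+P$ have norm at least $2$ when $a\ne0$.
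In (3) the labels are distinct and non-zero, and $\pi$ vanishes on no
root of $E_8$. So $N$ has no vectors of norm one or two. The vectors of
$\frac12u_a+P$ have norm at least $1+2$ when $a\neq0$.
\end{proof}

\begin{thm}\label{ThmLatt}
The SVOAs $V_L$ for $L=A_{15}^+$ and $L=O_{23}$ admit $N=1$ structures.
\end{thm}
\begin{proof}
In each case $V_N$ is a full subalgebra of $V_L$, and it is the
subalgebra of colour zero for the $\FF_2^4$-grading of $V_P$. So it is
enough to apply Proposition~\ref{prop:colour} to $V_P$. We have
$V_{\ZZ^{15}}=A(\gt u)$, where each non-zero colour occurs twice in
$\gt u$ and colour zero does not occur.

Let $c_1,\dots,c_4$ now denote the standard basis of $\FF_2^4$, and let
$c_0$ be their sum. In $\so(0,c_0,\dots,c_4)\cong\so_6$ each non-zero
colour occurs once. For $A_{15}^+$ we take $H=\CC$, and let $\gt g$ be
the direct sum of two copies of this Lie algebra.

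For $O_{23}$ we take $H=V_{E_8}$ and the vectors $X_b$ of
Lemma~\ref{lem:X}, for any $\varepsilon$. Their colours in $\FF_2^4$ are
the eight vectors with last coordinate $1$. Let
\[
 \gt g=\so(c_0,\dots,c_4)\oplus\so(0,c_1,c_2)\oplus\so(0,c_1,c_3)
 \oplus\so(0,c_2,c_3)\oplus\so(0,c_0,c_4).
\]
The non-zero vectors with last coordinate $0$ are
\[
 c_1,\quad c_2,\quad c_3,\quad c_1+c_2,\quad c_1+c_3,\quad c_2+c_3,
 \quad c_0+c_4,
\]
and each occurs twice as a colour of $\gt g$. The vectors with last
coordinate $1$ are $c_0$, $c_4$, and the $c_0+c_k$ and $c_4+c_k$ for
$1\le k\le3$. Each of these occurs once. This is the count that
Proposition~\ref{prop:colour} requires.
\end{proof}

\section{Failure of uniqueness}\label{sec:Uniq}

In this section $L=(E_7\oplus E_7)^+$ and $V=V_L$. The even part of $V$
is $V_{E_7}\otimes V_{E_7}$, which is the algebra $E_{7,1}^2$ of
\cite{JF}. Let $E$ be the simply connected complex group of type $E_7$.
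Write $\gt e$ for its Lie algebra, $z$ for its central involution,
$\bar E=E/\lab z\rab$ for the adjoint group, and $Q$ for the irreducible
module of dimension $56$. As modules for $E\times E$ we have
\[
 V_{1/2}=0,\qquad V_1=\gt e\oplus\gt e,\qquad V_{3/2}=Q\otimes Q .
\]
The group $I$ of inner automorphisms, generated by the $\exp(x_{(0)})$
for $x\in V_1$, is $(E\times E)/\lab(z,z)\rab$. It is normal in
$\Aut(V)$. Hence equivalent $N=1$ structures have isomorphic stabilizers
in $I$.

We will construct two real superconformal vectors, and distinguish their
stabilizers by $2$-rank, that is, by the largest rank of an elementary
abelian $2$-subgroup.

\subsection{The first structure}\label{sec:G2}

\begin{prop}\label{prop:tau1}
There is a real superconformal vector $\tau_1\in V$ whose stabilizer in
$I$ has $2$-rank at least $6$.
\end{prop}
\begin{proof}
Realize $L$ as in Lemma~\ref{lem:odd}(1). Write
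$\ZZ^{14}=\ZZ^7\oplus\ZZ^7$, where each non-zero element of $\FF_2^3$
labels one basis vector in each summand. Let $J$ be the kernel of the
labelling homomorphism $\ZZ^7\to\FF_2^3$. Then
$J\oplus J\subset N\subset L$.

By Proposition~\ref{prop:colour}, applied to $V_{\ZZ^7}$ and $\gt g_2$,
the SVOA $V_J$ has a superconformal vector. Adding two copies of it
gives a superconformal vector $\tau_1\in V_{J\oplus J}\subset V$. The
PCT automorphism of $V_{\ZZ^{14}}$ preserves each plane spanned by a
pair $e^{\pm v}$ with $v$ of norm one, so we may take all the fermions
$\psi_a$ to be Hermitian. The structure constants of
$\gt g_2\oplus\gt g_2$ are real, so the PCT automorphism preserves
$\CC\tau_1$. By \S\ref{sec:lattSVOA} and Lemma~\ref{lem:real}, $\tau_1$
is real in $V$.

The lattice $J\oplus J$ has index $2^6$ in $\ZZ^{14}$, and hence also in
$L$. It contains $2N$. It contains each $w_i$ too, because the four
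vectors of $\FF_2^3$ with $i$-th coordinate $1$ sum to zero. So it
contains $2L$, and $L/(J\oplus J)$ is elementary abelian of order $2^6$.
The character group of this quotient is a subgroup of the torus
$\Hom(L,\CC^\times)<I$, and it fixes $V_{J\oplus J}$ pointwise.
\end{proof}

\subsection{The second structure}

Let $U=\PSU_3(8)$. We use the following facts.
\begin{enumerate}
\item[(U1)] The group $U$ embeds in $\bar E$ \cite{GR94}.
\item[(U2)] The non-trivial irreducible characters of $U$ of degree at
most $133$ have degrees $56$, $57$, $57$, $133$, $133$, $133$. A
diagonal automorphism $\delta$ of $U$ permutes the last three cyclically
\cite{ATLAS}.
\item[(U3)] The Schur multiplier of $U$ has order $3$, its outer
automorphism group has order $18$, and its $2$-rank is $3$. It has no
non-trivial projective representation of degree less than $56$, and no
proper subgroup of index less than $513$ \cite{ATLAS}.
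\item[(U4)] A non-abelian finite simple subgroup of $\bar E$ of order
divisible by $19$ is isomorphic to $\PSL_2(19)$, $\PSL_2(37)$ or $U$.
This can be read from the classification in \cite{GR02}.
\end{enumerate}

Since the Schur multiplier has odd order, (U1) lifts to an embedding
$U<E$. We may assume that $U$ lies in the compact form of $E$ determined
by the unitary structure of $V_{E_7}$.

By (U2) the faithful module $Q$ is irreducible for $U$. It carries an
invariant symplectic form, so $U$ has no invariants in $\Sym^2Q$, and
hence none in its submodule $\gt e$. Now $133$ is not a sum of terms
equal to $56$ or $57$, so $\gt e$ is irreducible for $U$ as well.

Let $U$ act on $V$ by way of the embedding
\[
 \rho:U\to E\times E,\qquad\rho(g)=(g,\delta(g)).
\]
By (U2), the two factors of $Q\otimes Q$ are then equivalent
$U$-modules, while the two summands of $\gt e\oplus\gt e$ are
inequivalent. All four modules are self-dual.

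\begin{prop}\label{prop:tau2}
The space of $\rho(U)$-invariants in $V_{3/2}$ is spanned by a real
superconformal vector $\tau_2$.
\end{prop}
\begin{proof}
By Schur's lemma this space is a line. Let $\tau$ span it. The pairing
$(u,v)\mapsto u_{(2)}v$ on $V_{3/2}$ is non-degenerate and invariant, so
it is non-degenerate on the invariants. We may therefore scale $\tau$ so
that $\tau_{(2)}\tau=\kappa\vac$ with $\kappa=28/3$. There are no
invariants in $V_1$, so $\tau_{(1)}\tau=0$.

Next, $V_2$ is the sum of $\gt e\otimes\gt e$ and two copies of
$(V_{E_7})_2$. The first summand has no invariants. The module
$(V_{E_7})_2$ is a quotient of $\gt e\oplus\Sym^2\gt e$, so its
invariants are the multiples of the conformal vector. Therefore
$\tau_{(0)}\tau=a'\omega'+a''\omega''$, where $\omega'$ and $\omega''$
are the conformal vectors of the two factors $V_{E_7}$.

Write $L'(n)=\omega'_{(n+1)}$. We have $L'(0)\tau=\frac34\tau$ and
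$L'(n)\tau=0$ for $n>0$. Putting $\sigma=L'(-1)\tau$, the commutator
formula gives
\[
 [\omega'_{(m)},\tau_{(n)}]=\sigma_{(m+n)}+\tfrac34m\,\tau_{(m+n-1)}.
\]
Apply this to $\tau$, first with $(m,n)=(1,2)$ and then with
$(m,n)=(3,0)$. We find that
\[
 0=L'(0)\tau_{(2)}\tau=\sigma_{(3)}\tau+\tfrac32\kappa\vac,\qquad
 L'(2)\tau_{(0)}\tau=\sigma_{(3)}\tau+\tfrac94\kappa\vac
 =\tfrac34\kappa\vac=7\cdot\vac .
\]
On the other hand $L'(2)(a'\omega'+a''\omega'')=\frac72a'\vac$. So
$a'=2$, and in the same way $a''=2$. This verifies \eqref{eq:sc} with
$c=14$.

Finally, the PCT automorphism commutes with $\rho(U)$, so it preserves
$\CC\tau$. By Lemma~\ref{lem:real}, $\tau$ is real.
\end{proof}

\subsection{Symmetries}

We first restrict the finite overgroups of $U$ in $\bar E$.

\begin{prop}\label{prop:max}
Any finite subgroup $S$ of $\bar E$ containing $U$ is almost simple with
socle isomorphic to $U$.
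\end{prop}
\begin{proof}
We claim that a non-trivial finite subgroup $M<\bar E$ normalized by $U$
is irreducible on $\gt e$. The group $U$ permutes the $M$-isotypic
components of $\gt e$ transitively. There are at most $133$ of them, so
by (U3) there is only one. By Clifford theory $\gt e=Q_1\otimes Q_2$,
where $M$ acts irreducibly on $Q_1$ and trivially on $Q_2$, and $U$ acts
projectively on each factor.

If the dimensions of the factors were $7$ and $19$, in either order,
then $U$ would act on $\gt e$ by scalars, by (U3). If $\dim Q_1=1$, then
$M$ would act by scalars. Both cases are impossible, since the only
scalar automorphism of $\gt e$ is the identity. So $\dim Q_1=133$, and
the claim follows.

Now let $M$ be a minimal normal subgroup of $S$. It is irreducible on
$\gt e$, so it is a product $T_1\times\dots\times T_k$ of non-abelian
simple groups. The module $\gt e$ is a tensor product of non-trivial
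modules for the $T_i$, so $k\le2$. As $U$ is perfect, it normalizes
$T_1$. By the claim $T_1$ is irreducible on $\gt e$, so its centralizer
in $\bar E$ is trivial. Hence $k=1$, and $S$ embeds in $\Aut(T_1)$.

The group $T_1$ has an irreducible character of degree $133$, so $19$
divides its order. The irreducible characters of $\PSL_2(19)$ and
$\PSL_2(37)$ have degree at most $38$. So $T_1\cong U$ by (U4).
\end{proof}

\begin{prop}\label{prop:stab}
The stabilizer of $\tau_2$ in $I$ is almost simple with socle $U$. Its
$2$-rank is at most $4$.
\end{prop}
\begin{proof}
Let $\tilde S$ be the stabilizer of $\tau_2$ in $E\times E$. This is an
algebraic group containing $\rho(U)$ and $(z,z)$. We may regard
$\tau_2\in Q\otimes Q$ as a non-zero map $Q^*\to Q$ between irreducible
$U$-modules, so it is invertible. As $E$ is faithful on $Q$, it follows
that both projections $\tilde S\to E$ are injective.

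The Lie algebra of $\tilde S$ is a $\rho(U)$-submodule of
$\gt e\oplus\gt e$. The two summands are irreducible and inequivalent,
so a non-zero submodule contains one of them. This would contradict the
injectivity of the projections. Hence $\tilde S$ is finite.

The first projection now identifies the stabilizer
$\tilde S/\lab(z,z)\rab$ with a finite subgroup of $\bar E$ containing
$U$, and Proposition~\ref{prop:max} applies. By (U3), a subgroup of
$\Aut(U)$ has $2$-rank at most $3+1$.
\end{proof}

Propositions \ref{prop:tau1} and \ref{prop:stab} show that the
stabilizers of $\tau_1$ and $\tau_2$ in $I$ are not isomorphic. This
proves our last theorem.

\begin{thm}\label{ThmNonUniq}
The real superconformal vectors $\tau_1$ and $\tau_2$ define
inequivalent $N=1$ structures on the SVOA of the lattice
$(E_7\oplus E_7)^+$. The stabilizer of $\tau_2$ in the group of inner
automorphisms is almost simple with socle $\PSU_3(8)$.
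\end{thm}

In particular, there are at least two isomorphism classes of unitary
$N=1$ SVOAs with even subalgebra $E_{7,1}^2$, contrary to the first
assertion of the conjecture in \cite[\S1]{JF}.

\end{document}
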